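# Can revisions reveal the errors that are never revised? Data reconciliation without a model of $GDP$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expenditure-side ($GDE$) and income-side ($GDI$) estimates of output growth disagree even after their revisions end. The best way to combine them depends on whether the remaining errors are news or noise. We show that the two revision histories can settle this question without a parametric model. Each release is an efficient forecast plus noise. The noise may persist across quarters and vintages, and its unrevised part may be arbitrarily correlated across the two series. Assuming that the revisions of each series are related to the other only through true growth, we derive the sharp identified set.

With a long-run normalization, this set is a single point whenever each side receives three or more rounds of source data with errors of a common spectral shape. This holds for every spectrum of true growth that is bounded above and away from zero, and for all precisions of the rounds. Two rounds do not always suffice. Under geometric decay conditions, a least-squares estimator approaches the best linear reconciliation at an almost parametric rate.

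## 1 Introduction

The U.S. national accounts measure output twice, by adding up spending and by adding up incomes. Since Stone, Champernowne and Meade (1942), the standard response to the discrepancy has been to combine the two measures according to their reliability. Reliability is hard to establish, however, because true $GDP$ is never observed. If the errors are "noise" in the sense of Mankiw and Shapiro (1986), the more volatile series is the worse one. If they are "news", it is the better one.

Weale (1992) obtains the optimal weights under pure noise. Fixler and Nalewaik (2009) show that identification is lost once news is admitted, and use revisions to obtain bounds. Aruoba et al. (2016) allow errors that are correlated with each other and with the truth, at the cost of calibrating a variance ratio or adding an outside instrument. Jacobs, Sarferaz, Sturm and van Norden (2018, henceforth JSSvN), building on Jacobs and van Norden (2011), propose that multiple releases can replace such devices. They work with autoregressive growth and noise that is uncorrelated across releases, and their formal proof covers one series whose last release has no news error. Almuzara et al. (2024) prove nonparametric identification when the errors are pure noise and are uncorrelated across the two series.

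This leaves the central question open. Revisions plainly tell us about errors that are eventually corrected. The optimal weights also depend on news that never arrives and on noise that is never removed. Can revisions identify these when no dynamic model is imposed?

In this paper we show that they can. Our argument rests on a symmetry of efficient revisions. Within a vintage, the covariance between the revision to one quarter and the true value of a second equals the covariance between the revision to the second and the true value of the first. Noise does not disturb this symmetry. Replacing the truth by final $GDI$ generally does, because $GDI$ captures some frequencies better than others. The asymmetry in the revisions of $GDE$ therefore measures what $GDI$ permanently misses, and vice versa.

We first derive the sharp identified set and a rank condition that reduces it to a point (Theorem 1 and Corollary 1). We then determine exactly when that condition holds for an agency that filters noisy source data, as in Sargent (1989). Our main finding is that three rounds of source data always suffice and two do not (Theorem 2 and Corollary 2). We also treat general information sets (Theorem 3) and estimation (Theorem 4).

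The closest methods come from dynamic errors-in-variables models. Anderson and Deistler (1984), Anderson (1985) and Green and Anderson (1986) use causality of a transfer function to reduce a nonparametric identified set to a finite-dimensional one. Theorem 3(a)–(b) is an analogue of their results. Our transfer functions are two-sided, so symmetry has to take the place of causality. With a single undelayed source and white errors, our problem reduces to the theorem of Brown and Halmos (1964) on commuting Toeplitz operators.

Section 2 sets out the framework and the identified set. Section 3 describes the source data and the estimator. Section 4 contains the main results and Section 5 concludes. The theorems are proved in the Appendix.

## 2 Econometric Framework

We begin with notation, then model one series, and finally link the two.

Let $\tilde y_t$ be true growth and $y_t^v$ its estimate in vintage $v$. Vintages are numbered so that the first release has $v=t$. All variables have mean zero, and their second moments are invariant under $(t,v)\mapsto(t+1,v+1)$.

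Write $L$ for the lag operator and $z=e^{-\mathrm i\omega}$, and let $[\phi]_h$ be the coefficient of $z^h$ in $\phi$. Cross-spectral densities are assumed to exist and are normalized by $[f_{xy}]_h=E\,x_{t+h}y_t'$. Relations between them hold almost everywhere. The spectral density of $\tilde y$ is $f$. The spaces $H^2$ and $H^\infty$ consist of the square-integrable and the bounded functions with $[\phi]_h=0$ for $h<0$. An inequality $\succeq$ between infinite matrices refers to all finite principal submatrices.

### 2.1 A Nonparametric Model of News and Noise

**Assumption 1 (news and noise).** For each series there are increasing closed linear spaces of random variables $\mathcal I_v$, each the time shift of its predecessor, with orthogonal projections $P_v$, such that
$$y_t^v=P_v\tilde y_t+\zeta_t^v,\qquad v\ge t. \tag{1}$$
The noise $\zeta$ is orthogonal to $\tilde y$ and to that series' information sets at all dates. As $v\to\infty$, $y_t^v$ converges in mean square to a final release $y_t^\infty$.

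The econometrician does not know the information sets. The final release may contain both kinds of error. Revisions may stop after finitely many releases or continue indefinitely.

For $k\ge1$, define the revision made in vintage $v$ to quarter $v-k$, and its news component:
$$r_v^k=y_{v-k}^v-y_{v-k}^{v-1},\qquad \nu_v^k=(P_v-P_{v-1})\tilde y_{v-k}.$$
Let $m_t=\lim_vP_v\tilde y_t$. The releases carry the same information as the process $X_v=(y_v^\infty,r_v^1,r_v^2,\dots)'$, whose entries we number from zero. Its news component is $M_v=(m_v,\nu_v^1,\nu_v^2,\dots)'$. Write
$$g=f_{\tilde yX}=(\mu,s),\qquad s=(s_1,s_2,\dots).$$

Noise is orthogonal to $\tilde y$, and $\tilde y-m$ is orthogonal to $M$. Hence $g=f_{mM}$. In particular, $\mu$ is the spectral density of $m$, and the *reliability* $\lambda=\mu/f$ lies in $[0,1]$.

News in different vintages is orthogonal, so $M$ has spectral density
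$$N=\begin{bmatrix}\mu&s\\ s^*&\Sigma\end{bmatrix},\qquad \Sigma_{jk}=E\,\nu_v^j\nu_v^k .$$
The projection of $\tilde y_{v-j}$ on $\mathcal I_v\ominus\mathcal I_{v-1}$ is $\nu_v^j$. This gives the symmetry described in the Introduction:
$$[s_k]_{-j}=E\,\tilde y_{v-j}r_v^k=\Sigma_{jk}=[s_j]_{-k},\qquad j,k\ge1. \tag{2}$$

### 2.2 Data Reconciliation

We index the two series by $i\in\{E,I\}$. Let $F$ be the observed spectral density of $(X^E,X^I)$, with blocks $F^{EE}$, $F^{EI}$, $F^{IE}$ and $F^{II}$.

**Assumption 2 (exclusion).** After their projections on the whole path of $\tilde y$ are removed, the revisions of each series are uncorrelated with all releases of the other. Equivalently,
$$F^{EI}_{jk}=\overline{g^E_j}\,g^I_k/f\qquad\text{for }(j,k)\ne(0,0), \tag{3}$$
where the ratio is read as zero when $f=0$.

The cross-spectrum $F^{EI}_{00}$ of the final releases is left free. Thus noise that is never revised may be arbitrarily correlated across the two series. Some restriction like Assumption 2 is unavoidable, since otherwise a common unrevised noise component could be relabelled as a part of the truth that both sides know.

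**Assumption 3 (long run).** $\lambda^E(\omega)\to1$ and $\lambda^I(\omega)\to1$ as $\omega\to0$.

The spectrum of the final error $y^\infty-\tilde y$ is at least $f-\mu$. When $f$ is bounded away from zero, Assumption 3 therefore holds if errors in log *levels* are stationary with bounded spectra. Stationarity of level errors is the restriction advocated by Almuzara, Fiorentini and Sentana (2023). We use it only to fix two constants.

A *structure* consists of a truth, information sets and noise satisfying Assumptions 1 and 2. Two structures are *equivalent* if they generate the same $F$. The next assumption concerns the structure that generates the data and is not imposed on its competitors.

**Assumption 4 (relevance).** The functions $f$ and $F^{ii}_{00}$ are bounded, each $\mu^i$ is bounded away from zero, and $s^i\neq0$ almost everywhere.

### 2.3 Identification

For a real even function $c(\omega)$, define
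$$\Sigma^i[c]_{jk}=[c\,s^i_k]_{-j},\qquad N^i[c]=\begin{bmatrix}c\mu^i&c\,s^i\\ c\,s^{i*}&\Sigma^i[c]\end{bmatrix}.$$

**Theorem 1 (sharp identified set).** *Let Assumptions 1, 2 and 4 hold. A pair $f_\circ$, $g_\circ=(g^E_\circ,g^I_\circ)$ belongs to an equivalent structure if and only if*
$$g^E_\circ=c_Eg^E,\qquad g^I_\circ=c_Ig^I,\qquad f_\circ=c_Ec_If$$
*for bounded, positive, even functions $c_E,c_I$ such that, for both $i$,*

1. *$\Sigma^i[c_i]$ is symmetric;*
2. *$0\preceq N^i[c_i]\preceq F^{ii}$;*
3. *$c_i\mu^i\le f_\circ$ and $g_\circ^*g_\circ/f_\circ\preceq F$.*

Let $\mathcal C^i$ be the linear space of bounded real even functions $c$ for which $\Sigma^i[c]$ is symmetric. By (2), it contains the constants. We say that series $i$ satisfies the **rank condition** if $\mathcal C^i$ contains nothing else.

**Corollary 1.** *Let Assumptions 1–4 hold, and let both series satisfy the rank condition. Then all equivalent structures satisfying Assumption 3 agree on the spectrum of true growth, its covariance with every release, and the spectra of the news and noise in each series. They therefore agree on the best linear estimate of $\tilde y_t$ from any set of releases, and on its mean squared error.*

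Indeed, Theorem 1 makes $c_E$ and $c_I$ constant. The competitor's reliabilities are $\lambda^E/c_I$ and $\lambda^I/c_E$, so Assumption 3 gives $c_E=c_I=1$. Then $g^i$ determines $N^i$ through (2), and the noise has spectrum $F^{ii}-N^i$.

The rank condition can be checked from $F$. By (3), the cross-spectra between final $GDI$ and the revisions of $GDE$ are $S^E_k=\lambda^Is^E_k$. Hence $\varphi^I=1/\lambda^I$ solves the linear system
$$[\varphi S^E_k]_{-j}=[\varphi S^E_j]_{-k},\qquad j,k\ge1. \tag{4}$$
The rank condition for $GDE$ says that the bounded real even solution of (4) is unique up to scale. With a single vintage, (4) is empty.

## 3 Source Data and Estimation

### 3.1 Source data

To see when the rank condition holds, consider one side of the accounts. Suppose that $\mathcal I_v$ is spanned by the history up to $v$ of $n$ sources,
$$x_v=a(L)\tilde y_v+V(L)\varepsilon_v. \tag{5}$$
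Here $a$ is a vector of polynomials, $\varepsilon$ is $n$-dimensional unit white noise orthogonal to $\tilde y$, and $V(L)\varepsilon_v$ is the Wold representation of a full-rank error with bounded spectral density. Put $\psi=V^{-1}a$, which is analytic in the unit disc.

The leading case is that data on each quarter arrive in $n$ *rounds*, with delays $0\le d_1<\dots<d_n$ and precisions $\tau_j>0$:
$$x^j_v=\tilde y_{v-d_j}+\tau_j^{-1/2}\,\delta(L)\varepsilon_v^j. \tag{6}$$
The scalar Wold filter $\delta$ is arbitrary. The choice $\delta=1-L$ gives white errors in levels.

Equation (6) also covers rounds whose error innovations for a given quarter have an arbitrary nonsingular covariance matrix. Orthogonalizing the rounds in order of arrival leaves $\mathcal I_v$ unchanged. The number $\tau_j$ is then the precision added by round $j$, and rounds that add none can be dropped.

The econometrician neither observes the sources nor imposes (5) or (6).

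### 3.2 Estimation

With $T$ vintages, set $J=\lceil A\log T\rceil$ for a constant $A$. Keep the first $2J$ revisions and use $y_t^{t+2J}$ as the final release. Estimate each cross-spectrum by its sample Fourier series over $|h|\le3J$.

First, let $\hat\varphi^I$ minimize
$$\sum_{j,k\le2J}\left([\varphi\hat S^E_k]_{-j}-[\varphi\hat S^E_j]_{-k}\right)^2 \tag{7}$$
over cosine polynomials $\varphi$ of degree at most $J$ that equal one at $\omega=0$. This is a linear least-squares problem. Set $\hat s^E=\hat\varphi^I\hat S^E$, and obtain $\hat\varphi^E$ and $\hat s^I$ by exchanging the series.

Second, let $F_r=s^{E*}s^I/f$ be the observed cross-spectrum of the two revision vectors. Substitute the estimates in the identities
$$f=\frac{|s^E|^2|s^I|^2}{\operatorname{Re}(s^EF_rs^{I*})},\qquad \mu^i=f/\varphi^i. \tag{8}$$
Finally, the covariances between the truth and the releases follow from
$$E\,\tilde y_ty_{t'}^v=[\mu]_{t-t'}-\sum_{w>v}[s_{w-t'}]_{t-w}. \tag{9}$$
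Together with the sample covariance matrix of the releases, they give the reconciliation weights.

## 4 Results

We examine the rank condition first under (5) and then for general information sets. We end with the precision of the estimator.

### 4.1 How many rounds of source data are needed?

**Theorem 2.** *Let $f$ be bounded above and away from zero, and let a series have the information sets generated by (5).*

*(a) The rank condition fails if and only if there is an orthogonal matrix $O$ with the following two properties. Every nonzero component $\chi_l$ of $O\psi$ satisfies $1/\chi_l\in H^\infty$. The functions $|\chi_l|^{-2}$ and $f$ together span a space of dimension at most two.*

*(b) If $\psi$ has two linearly independent components, the rank condition holds for every $f$ outside a family with at most $2n-1$ real parameters.*

*(c) Under (6), the rank condition holds for every $f$ if $n\ge3$. It also holds for every $f$ if $n=2$ and $\tau_2>\tau_1$.*

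*(d) There is a structure with two rounds on each side that satisfies Assumptions 1–4 and in which $f$ is not identified, even with Assumption 3 imposed.*

Part (b) covers any sources with mutually uncorrelated errors and at least two different delays, whatever their error spectra. The corresponding components of $\psi$ vanish to different orders at zero. Part (c) gives our main conclusion.

**Corollary 2.** *Let Assumptions 1 and 2 hold, with $f$ bounded above and away from zero and with bounded spectra for the final releases. Suppose that each side receives at least three rounds of source data as in (6), with $\delta\to0$ as $\omega\to0$. Then all the conclusions of Corollary 1 hold.*

To verify this, let $\bar\tau=\sum_j\tau_j$. The two-sided projection formula gives $\lambda=f\bar\tau/(f\bar\tau+|\delta|^2)$, which is bounded away from zero and tends to one at frequency zero. Theorem 2(c) gives the rank condition. That condition implies $s\ne0$ almost everywhere, as noted in Step 3 of the proof of Theorem 2(a).

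The delays, precisions and filters may differ between the two sides. Identification is global, and the competing structures need not have the form (5). The identified objects include the spectrum $f-\mu^i$ of the news that never arrives and the spectrum $F^{ii}_{00}-\mu^i$ of the noise that is never removed.

### 4.2 General information sets

We now drop (5). Suppose that $\Sigma$ has finite rank $q\ge1$. Let $u_v$ be a $q$-dimensional unit white noise spanning the revision news in vintage $v$, and put $b=f_{\tilde yu}$. Then $s_k=b\,[b]_{-k}'$.

Call the series *regular* if $[b]_h$ decays geometrically in $|h|$ and the vector $b$ has no zero on the unit circle.

Call the structure *interior* if the inequalities of Theorem 1 have slack in the following sense. With $D^i=\operatorname{diag}(|1-z|^2,\Sigma^i)$ and $g=(g^E,g^I)$, there is $\epsilon>0$ such that
$$N^i\succeq\epsilon D^i,\quad F^{ii}-N^i\succeq\epsilon D^i,\quad f-\mu^i\ge\epsilon|1-z|^2,\quad F-g^*g/f\succeq\epsilon\operatorname{diag}(D^E,D^I).$$
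The factor $|1-z|^2$ allows for Assumption 3.

**Theorem 3.** *(a) For a regular series, $\mathcal C$ is finite-dimensional.*

*(b) For a regular series with $q=1$, let $\kappa$ be the winding number of $b(z)$ about zero as $z$ goes anticlockwise round the circle. Then $\dim\mathcal C=1+\max(\kappa+1,0)$. The rank condition thus holds exactly when $\kappa<0$.*

*(c) Fix $q\ge2$ and $\varrho>1$. The rank condition holds on an open dense set of $b$ in the norm $\sum_h\varrho^{|h|}|[b]_h|$.*

*(d) Consider an interior structure with two regular series that satisfies Assumptions 1–4. Among structures satisfying Assumption 3, $f$ is identified if and only if both series satisfy the rank condition.*

For example, suppose that each quarter is revised only once. Suppose also that the response of true growth to the news in that revision, starting from the revised quarter, is an invertible moving average with geometrically decaying weights. Then $\kappa=-1$, and two releases are enough.

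### 4.3 Precision of the reconciled estimate

**Theorem 4.** *Let the conditions of Corollary 1 hold, with both series regular. Suppose that, for some $\rho<1$:*

- *the Fourier coefficients of $f$, $\mu^i$ and the entries of $F$ are uniformly $O(\rho^{|h|})$;*
- *the $k$th revisions have standard deviations $O(\rho^k)$;*
- *the sample covariances used in Section 3.2 have root mean squared errors that are uniformly $O(T^{-1/2})$.*

*If $A$ is large enough, then for some constant $K$,*
$$\sup_\omega\left(|\hat f-f|+|\hat g^E-g^E|+|\hat g^I-g^I|\right)=O_p\big(T^{-1/2}\log^KT\big).$$
*For any fixed finite set of releases with nonsingular covariance matrix, the population mean squared error at the estimated weights exceeds that of the best linear estimate of $\tilde y_t$ by $O_p(T^{-1}\log^{2K}T)$.*

Up to logarithms, this is the rate we would obtain by regressing true growth on the releases, were true growth observed.

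## 5 Conclusion

Efficient revisions are symmetric across quarters, and this symmetry can identify errors that the revisions never touch. Under an exclusion restriction and a long-run normalization, three rounds of source data on each side determine the dynamics of true growth, the division of errors into news and noise, and the best linear reconciliation.

These results have limits. We require the news component to be efficient with respect to all the information behind a vintage, so that revisions spill over between quarters. JSSvN impose efficiency quarter by quarter, and neither model contains the other. Assumption 2 allows common unrevised noise, but will generally fail if both sides filter the same error-ridden source. Whether the symmetry is informative in samples as short as the U.S. record remains an empirical question.

## Appendix

We use standard facts about Hardy spaces (Rosenblum and Rovnyak 1985). The Smirnov class $N^+$ consists of quotients of $H^\infty$ functions with outer denominators.

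- A function in $N^+$ that is bounded on the circle lies in $H^\infty$.
- A nonzero function in $N^+$ is nonzero almost everywhere on the circle. It is outer if its reciprocal is also in $N^+$.
- A function in $H^2$ that is real on the circle is constant.
- An outer function with real coefficients is determined up to sign by its modulus on the circle.
- A bounded spectral density matrix with integrable log determinant equals $WW^*$, where $W$ has entries in $H^\infty$ and outer determinant. Any such factor gives the Wold representation.

Throughout, $C$ denotes a finite constant that may change from line to line.

### The identified set

**Proof of Theorem 1.** *Necessity.* Both structures satisfy (3). At almost every $\omega$, choose $k$ with $s_k^I\ne0$. For all $j\ge0$,
$$\overline{g_j^E}\,s_k^I/f=\overline{g^E_{\circ j}}\,s^I_{\circ k}/f_\circ .$$
The left side is nonzero for $j=0$. Hence $f_\circ>0$ and $g_\circ^E=c_Eg^E$ for a nonzero scalar $c_E$. Since $c_E=\mu^E_\circ/\mu^E$ and $0\le\mu_\circ^E\le F^{EE}_{00}$, the function $c_E$ is positive, even and bounded. The same argument applies to $I$, and the display then gives $f_\circ=c_Ec_If$.

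Condition 1 is (2) for the competitor. Condition 2 says that its news and noise spectra are nonnegative. Condition 3 says the same of the spectra of $\tilde y_\circ-m_\circ^i$ and of the residual from projecting the data on $\tilde y_\circ$.

*Sufficiency.* By condition 3, we can adjoin to the data a stationary process $\tilde y_\circ$ with spectrum $f_\circ$ and cross-spectrum $g_\circ$. Equation (3) is preserved.

Fix a series and drop its index. On a separate space, take mutually orthogonal stationary processes $M=(m,\nu^1,\dots)'$, $Z$ and $e$ with spectra $N[c]$, $F^{ii}-N[c]$ and $f_\circ-c\mu$. Then $(m+e,M+Z)$ has the same second moments as $(\tilde y_\circ,X)$. Identify their closed spans by this isometry, which commutes with the time shift. Adjoin the rest of the span of $(M,Z,e)$ as an orthogonal summand. Do this for each series. The added summands can be taken Gaussian and independent of the data, so even the distribution of the data is unchanged.

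Let $\mathcal I_v$ be spanned by the $\nu_w^k$ with $w\le v$, together with the residuals from projecting all the $m_t$ on the whole path of $\nu$. These spaces increase to the span of $M$, on which $\tilde y_{\circ t}$ has projection $m_t$. The process $\nu$ is white, and condition 1 gives
$$E\,m_{w-j}\nu_w^k=[cs_k]_{-j}=E\,\nu_w^j\nu_w^k .$$
So for $w>t$, the projection of $m_t$ on $\mathcal I_w\ominus\mathcal I_{w-1}$ is $\nu_w^{w-t}$. Therefore
$$P_v\tilde y_{\circ t}=m_t-\sum_{w>v}\nu_w^{w-t},\qquad v\ge t.$$
Since $y_t^v=y_t^\infty-\sum_{w>v}r_w^{w-t}$, the difference $y_t^v-P_v\tilde y_{\circ t}$ lies in the closed span of $Z$. It is orthogonal to $\tilde y_\circ$ and to every $\mathcal I_w$, so Assumption 1 holds. ∎

We need two further lemmas. The first is a form of Cartan's lemma from exterior algebra.

**Lemma 1.** *Let $b$ be a finite row vector with real Fourier coefficients and let $c$ be real and even, with $b$ and $cb$ square-integrable. Let $\beta$ and $B$ have rows $[b]_{-k}$ and $[cb]_{-k}$, $k\ge1$.*

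*(a) If $\beta$ has full column rank, then $B\beta'$ is symmetric if and only if $B=\beta\Lambda$ for a symmetric matrix $\Lambda$.*

*(b) In general, if $B\beta'$ is symmetric, there is an orthonormal basis $(o_l)$ such that $\xi_l\,b\,o_l\in H^2$ for every $l$. Each $\xi_l$ is either $1$ or $c-\alpha_l$ for a constant $\alpha_l$.*

*Proof.* Multiplying $B\beta'=\beta B'$ on the right by $\beta(\beta'\beta)^{-1}$ gives $B=\beta\Lambda$. Then $\beta(\Lambda-\Lambda')\beta'=0$, so $\Lambda$ is symmetric. The converse is immediate.

For (b), take an orthonormal basis of $\ker\beta$, for which $\xi_l=1$ works. Apply (a) on the orthogonal complement and diagonalize $\Lambda$. ∎

When $s_k=b[b]_{-k}'$, we have $\Sigma=\beta\beta'$ and $\Sigma[c]=B\beta'$.

**Lemma 2.** *Let an interior structure satisfy Assumptions 1–4, with $\Sigma^E$ of finite rank. If $\mathcal C^E$ contains a nonzero $\xi$ with $|\xi|\le C|1-z|^2$, then an equivalent structure satisfying Assumption 3 has a different $f$.*

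*Proof.* By Lemma 1(a), $\pm\Sigma^E[\xi]\preceq C\Sigma^E$. Since $N^i\succeq0$, we also have $s^{i*}s^i\preceq\mu^i\Sigma^i$. It follows that
$$\pm N^E[\xi]\preceq CD^E,\qquad |\xi|\,g^{i*}g^i/f\preceq CD^i .$$
Take $c_E=1+\eta\xi$ and $c_I=1$. This changes $N^E$ by $\eta N^E[\xi]$ and $f$ by $\eta\xi f$. It multiplies the diagonal blocks of $g^*g/f$ by $c_E$ and $1/c_E$, and leaves the other blocks unchanged. For small $\eta\neq0$, the slack absorbs all these changes, so Theorem 1 applies. Assumption 3 is preserved because $c_E\to1$ at frequency zero. ∎

### Identification from source data

**Proof of Theorem 2(a).** The idea is that $\mathcal C$ does not shrink when we weaken the signal. We may therefore let the signal vanish, so that the innovations of the sources become those of their errors.

*Step 1: an operator form of the symmetry.* For $t,t'\le0$, put $R(t,t')=E[(c(L)\tilde y)_t\,P_0\tilde y_{t'}]$, where $c(L)$ is the filter with frequency response $c$. Stationarity gives
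$$[cs_k]_{-j}=R(-j,-k)-R(1-j,1-k),$$
$$R(t,t')=[c\mu]_{t-t'}-\sum_{v\ge1}[cs_{v-t'}]_{t-v}.$$
Since $c\mu$ is even, $c\in\mathcal C$ if and only if $R$ is symmetric.

Let $\mathsf T_\phi=([\phi]_{t-t'})_{t,t'\le0}$ be the Toeplitz operator with symbol $\phi$. For $0<\eta\le1$, consider the model in which $\tilde y$ is replaced by $\sqrt\eta\,\tilde y$. The sources up to date zero have covariance operator
$$\Omega_\eta=\eta\,\mathsf T_a\mathsf T_f\mathsf T_a'+\mathsf T_{VV^*}.$$
If a variable has covariance vector $p$ with these sources, the variance of its projection on them is
$$\sup_w\{2\langle p,w\rangle-\langle w,\Omega_\eta w\rangle\}=\lim_{\epsilon\downarrow0}\langle p,(\Omega_\eta+\epsilon Q)^{-1}p\rangle \tag{A.1}$$
for any bounded, positive, invertible $Q$. By polarization, $R$ in this model equals $\eta^2\mathsf T_{cf}G_\eta\mathsf T_f$, where
$$G_\eta=\lim_{\epsilon\downarrow0}\mathsf T_a'(\Omega_\eta+\epsilon Q)^{-1}\mathsf T_a .$$
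The limit exists strongly, because the operators increase and are bounded by $(\eta\mathsf T_f)^{-1}$. In particular,
$$c\in\mathcal C\iff\mathsf T_{cf}G_1\mathsf T_f=\mathsf T_fG_1\mathsf T_{cf}. \tag{A.2}$$

*Step 2: weakening the signal.* The resolvent identity, followed by $\epsilon\downarrow0$, gives $G_\eta=G_1+(1-\eta)G_\eta\mathsf T_fG_1$. The operator $\mathsf T_fG_1$ is similar to a positive contraction. Hence
$$G_\eta\mathsf T_f=\sum_{k\ge0}(1-\eta)^k(G_1\mathsf T_f)^{k+1}.$$
If $c\in\mathcal C$, iterating (A.2) gives $\mathsf T_{cf}(G_1\mathsf T_f)^k=(\mathsf T_fG_1)^k\mathsf T_{cf}$, so each of these operators is symmetric. Therefore $\mathsf T_{cf}G_\eta\mathsf T_f$ is symmetric. By Step 1, $c$ belongs to the space $\mathcal C$ of every weakened model.

*Step 3: innovations.* Let $W_\eta$ be the Wold factor of $\eta faa^*+VV^*$, and put $\psi_\eta=W_\eta^{-1}a$. Its entries are in $N^+$ and $|\psi_\eta|^2\le1/(\eta f)$, so they are in $H^\infty$. The cross-spectrum of the truth with the innovations of the sources is $b=\eta f\psi_\eta^*$, and $s_k=b[b]_{-k}'$. Each $s_k$ is thus either zero or nonzero almost everywhere. The rank condition rules out $s=0$, so it implies $s\ne0$ almost everywhere, as used in Corollary 2.

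Now suppose that $c\in\mathcal C$ is not constant, and let $\mathcal V=\operatorname{span}\{f,cf\}$. By Step 2 and Lemma 1(b), there is an orthogonal $O_\eta$ such that each component $\chi$ of $O_\eta\psi_\eta$ satisfies
$$h:=\xi f\bar\chi\in H^\infty$$
for some nonzero $\xi\in\operatorname{span}\{1,c\}$. The product $h\chi=\xi f|\chi|^2$ is real and lies in $H^\infty$, so it is constant. The constant is nonzero unless $\chi=0$. Thus every nonzero component satisfies
$$1/\chi\in H^\infty,\qquad|\chi|^{-2}\in\mathcal V. \tag{A.3}$$

*Step 4: the limit.* Put $\Theta_\eta=O_\eta W_\eta^{-1}V$, so that $O_\eta\psi_\eta=\Theta_\eta\psi$. Its entries are in $N^+$, and $\Theta_\eta\Theta_\eta^*\preceq I$ on the circle. It is therefore a contraction throughout the disc. By monotone convergence, as $\eta\downarrow0$,
$$\log|\det[\Theta_\eta]_0|^2=\int\left\{\log\det VV^*-\log\det(\eta faa^*+VV^*)\right\}\frac{d\omega}{2\pi}\to0 .$$
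Along a subsequence, $[\Theta_\eta]_0$ therefore tends to an orthogonal matrix $O$. Parseval's identity gives, in the Frobenius norm,
$$\sum_{h\ge1}\|[\Theta_\eta]_h\|^2\le n-\|[\Theta_\eta]_0\|^2\to0.$$
So $\Theta_\eta\to O$ in $H^2$. Along a further subsequence, $O_\eta\psi_\eta\to O\psi$ both inside the disc and almost everywhere on the circle.

Let $\chi$ be a nonzero component of $O\psi$, and $\chi^\eta$ the corresponding component of $O_\eta\psi_\eta$. Eventually $\chi^\eta$ satisfies (A.3), and $|\chi^\eta|^{-2}\to|\chi|^{-2}$ almost everywhere. The space $\mathcal V$ is finite-dimensional and consists of bounded functions. It is therefore closed under convergence in measure, and such convergence within it is uniform. Thus $|\chi|^{-2}\in\mathcal V$, and the $1/\chi^\eta$ are uniformly bounded in the disc. Passing to the limit gives $1/\chi\in H^\infty$. This proves necessity.

*Step 5: the converse.* Given such an $O$, choose a nonconstant bounded real even $c$ such that every $|\chi_l|^{-2}$ lies in $\operatorname{span}\{f,cf\}$. Define new sources
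$$\tilde x^l=\tilde y+\chi_l^{-1}(L)(O\varepsilon)_l\quad\text{if }\chi_l\ne0,\qquad \tilde x^l=(O\varepsilon)_l\quad\text{otherwise}.$$
Their transfer function from the innovations of $x$ is $\Gamma OV^{-1}W_1$, where $\Gamma$ is diagonal with entries $1/\chi_l$ or $1$. It has entries in $N^+$ and outer determinant. It is bounded because $\tilde x$ has a bounded spectrum. Hence $\tilde x$ and $x$ generate the same information sets. Sources of the second kind are orthogonal to everything else and can be dropped.

Put $\mathsf H=\mathsf T_f^{-1/2}\mathsf T_{cf}\mathsf T_f^{-1/2}$. Every block of the covariance operator of the remaining sources has the form $\mathsf T_f^{1/2}(\alpha+\alpha'\mathsf H)\mathsf T_f^{1/2}$ for constants $\alpha,\alpha'$. Take $Q=\operatorname{diag}(\mathsf T_f,\dots,\mathsf T_f)$ in (A.1). Then $R$ is a limit of operators $\mathsf T_f^{1/2}\mathsf H\phi_\epsilon(\mathsf H)\mathsf T_f^{1/2}$ with real functions $\phi_\epsilon$. These are symmetric, so $c\in\mathcal C$. ∎

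**Proof of Theorem 2(b).** Suppose that the rank condition fails. The vector $O\psi$ in (a) has two linearly independent components $\chi_1,\chi_2$. They are outer, so their moduli are not proportional. Hence $f$ is a linear combination of $|\chi_1|^{-2}$ and $|\chi_2|^{-2}$. Two orthonormal rows of $O$ depend on $2n-3$ parameters, and the two coefficients add two more. ∎

**Proof of Theorem 2(c).** Suppose that the rank condition fails. Under (6), the components of $O\psi$ are $p_l/\delta$, where
$$(p_1,\dots,p_n)'=O\,(\sqrt{\tau_1}z^{d_1},\dots,\sqrt{\tau_n}z^{d_n})'.$$
The $p_l$ are linearly independent real polynomials. By (a), they have no zeros in the open disc, which forces $d_1=0$.

If $n=2$, the absence of zeros requires $O_{l1}^2\tau_1\ge O_{l2}^2\tau_2$ for both $l$. Summing over $l$ gives $\tau_1\ge\tau_2$, which proves the second claim.

Now let $n\ge3$. We may assume that the delays have greatest common divisor one, by taking a power of $z$ as the variable. Put $\tau(z)=\sum_j\tau_jz^{d_j}$. Orthogonality of $O$ gives
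$$\sum_lp_l(z)p_l(w)=\tau(zw). \tag{A.4}$$
Consider the rational functions $U_l(z)=1/(p_l(z)p_l(1/z))$. By (a), they lie in a two-dimensional space. No two are proportional, since the $p_l$ are outer and independent. Each is therefore a combination of any two others, with both coefficients nonzero.

Let $\alpha$ be a root of one of the polynomials, so $|\alpha|\ge1$. The order of the pole of $U_l$ at $\alpha$ equals the multiplicity of $\alpha$ in $p_l$, doubled if $|\alpha|=1$. If two of the $U_l$ were finite at $\alpha$, all would be. On the other hand, (A.4) at $w=0$ shows that the $p_l$ cannot all vanish at $\alpha$. So exactly one index $l$ has $p_l(\alpha)\ne0$, and (A.4) reduces to
$$\frac{\tau(\alpha w)}{\tau(0)}=\frac{p_l(w)}{p_l(0)}. \tag{A.5}$$
Comparing coefficients, every $\alpha^{d_j}$ is real and is determined by $l$. Since the delays have greatest common divisor one, $\alpha$ itself is real and is determined by $l$.

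We can therefore list the distinct roots of all the polynomials as $\alpha_1,\dots,\alpha_k$, with $|\alpha_1|\ge\dots\ge|\alpha_k|$, and renumber the polynomials so that $p_l(\alpha_l)\ne0$. For $l\le k$, the polynomial $p_l$ has degree $d_n$ by (A.5), and its roots are exactly the $\alpha_j$ with $j\ne l$. Since some polynomial is nonconstant, it follows that $k\ge2$.

**Case 1: $k=2$.** Here $p_1\propto(z-\alpha_2)^{d_n}$ and $p_2\propto(z-\alpha_1)^{d_n}$. The function $U_3$ inherits the poles of both $U_1$ and $U_2$ with their full orders. Hence $\deg p_3\ge2d_n$, which is impossible.

**Case 2: $k\ge3$.** By (A.5), the set of roots of $\tau$ equals $\{\alpha_l\alpha_j:j\ne l\}$ for every $l\le k$. Computing its largest modulus with $l=1$ and with $l=k$ gives $|\alpha_2|=|\alpha_k|$. Computing its smallest modulus in the same two ways gives $|\alpha_1|=|\alpha_{k-1}|$. So all the $\alpha_j$ have the same modulus. This is impossible for three distinct real numbers. ∎

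**Proof of Theorem 2(d).** On each side take $f=1$, $\delta=1-z$, delays $(0,1)$ and $\tau_1>\tau_2$. Let the noise in $X^i$ have spectrum $D^i$. Let source errors and noise be mutually orthogonal, within and across sides. Assumptions 1–3 hold.

Choose the rows of $O$ proportional to $(\tau_1^{-1/2},-\tau_2^{-1/2})$ and $(\tau_2^{-1/2},\tau_1^{-1/2})$. Then $\chi_1$ is constant and $\chi_2\propto(\tau_1+\tau_2z)/(1-z)$. By Step 5,
$$\xi=|1-z|^2/|\tau_1+\tau_2z|^2\in\mathcal C^E .$$

In the notation of that step, $\tilde x_v^1$ is $\tilde y_v$ plus white noise. It is orthogonal to earlier sources and earlier true values, so it is an innovation that causes no revision. Hence $\mu-|b|^2$ is bounded away from zero, where $b$ refers to revision news as in Section 4.2. This gives $N^i\succeq\epsilon D^i$. Also
$$f-\mu=|1-z|^2/(\tau_1+\tau_2+|1-z|^2),$$
and the choice of noise supplies the other two inequalities. The structure is interior.

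Finally, $s\neq0$. Otherwise $f\psi_1^*=\psi_1^*$ would lie in $H^2$, so $\psi_1$ and $\mu$ would be constant. By Step 3, Assumption 4 holds, and Lemma 2 completes the proof. ∎

### Identification with general information sets

Let $\mathcal A_bc=B\beta'-\beta B'$, in the notation of Lemma 1. For bounded $b$, this is a bounded operator from real even $L^2$ functions to Hilbert–Schmidt matrices. It depends continuously on $b$ in the supremum norm.

**Lemma 3.** *For a regular series, $\ker\mathcal A_b$ is finite-dimensional and consists of functions analytic near the circle. It therefore equals $\mathcal C$. Moreover, $\|\mathcal A_bc\|\ge\gamma\operatorname{dist}(c,\mathcal C)$ for some $\gamma>0$.*

*Proof.* Let $\Pi$ be the projection on negative powers of $z$, so that $\|B\|=\|\Pi(cb)\|$. The identity
$$B=(\mathcal A_bc)\,\beta(\beta'\beta)^{-1}+\beta\,(B'\beta)(\beta'\beta)^{-1}$$
bounds $B$ by $\mathcal A_bc$ and a finite-rank operator applied to $c$. The map $c\mapsto\Pi(cb)-b\,\Pi c$ has finite rank when $b$ is a Laurent polynomial, so it is compact for continuous $b$. Finally, $\|b\,\Pi c\|\ge\min|b|\,\|\Pi c\|$, and $\|c\|^2=2\|\Pi c\|^2+[c]_0^2$ because $c$ is real. Together these give
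$$\|c\|\le C\left(\|\mathcal A_bc\|+\|\mathcal Kc\|\right)$$
for a compact operator $\mathcal K$. Every bounded sequence on which $\mathcal A_b$ tends to zero thus has a convergent subsequence. This proves both finite dimensionality and the lower bound.

If $\mathcal A_bc=0$, Lemma 1(a) shows that the negative coefficients of $cb$ decay geometrically. All coefficients of $b^*/|b|^2$ decay geometrically. Hence so do the negative coefficients of $c=(cb)\,b^*/|b|^2$. Since $c$ is even, it is analytic near the circle. ∎

**Proof of Theorem 3.** Part (a) is contained in Lemma 3.

(b) By Lemma 1(a), $\mathcal C$ is the sum of the constants and the space of real even $\xi$ with $\xi b\in H^2$. The sum is direct because $b\notin H^2$. Splitting the Laurent series of $\log(\pm z^{-\kappa}b)$ gives $b=z^\kappa b_+b_-$, where $b_+$ and $\bar b_-$ have real coefficients and are invertible in $H^\infty$. Then
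$$\xi b=z^\kappa\,\xi|b_-|^2\cdot b_+/\bar b_- .$$
So $\xi b\in H^2$ exactly when the real even function $\xi|b_-|^2$ has no coefficients below $-\kappa$. Such functions form the cosine polynomials of degree at most $\kappa$, a space of dimension $\max(\kappa+1,0)$.

(c) Regularity and full column rank of $\beta$ are open conditions. Where they and the rank condition hold, $\mathcal A_b$ is bounded below on $\{c:[c]_0=0\}$, and this persists for nearby $b$.

For density, approximate $b$ by a Laurent polynomial with powers between $-k$ and $k$, where $k\ge q$. Perturb it so that $\beta$ has rank $q$ and the polynomials $z^kb_1$ and $z^kb_2$ are coprime. This $b$ is regular. If $c\in\mathcal C$, then $B=\beta\Lambda$, so $z^kcb\in H^2$. Bézout's identity gives $c\in H^2$, and so $c$ is constant.

(d) Sufficiency is Corollary 1. If the rank condition fails, say for $E$, take a nonconstant $c\in\mathcal C^E$ and subtract its value at $\omega=0$. The result is even and analytic, so it is $O(|1-z|^2)$. Lemma 2 applies. ∎

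### Estimation

**Proof of Theorem 4.** Write $\epsilon_T$ for any term that is $O_p(T^{-1/2}\log^KT)$ for some $K$. Set the estimates involving revisions beyond $2J$ to zero.

A covariance at lag $h$ involving the $k$th revision is bounded by both $C\rho^{|h|}$ and $C\rho^k$. Also $\|y_t^{t+2J}-y_t^\infty\|\le C\rho^{2J}$. All truncation errors therefore decay geometrically in $J$, and are $O(T^{-1/2})$ for large $A$. Only $O(J^3)$ covariances are estimated. Hence $\hat S^i-S^i$ and $\hat F_r-F_r$ are $\epsilon_T$, uniformly in $\omega$.

Let $\mathcal B\phi=\mathcal A_{b^E}(\lambda^I\phi)$ be the asymmetry in (4), and let $\hat{\mathcal B}$ be its truncated sample version in (7). On polynomials of degree at most $J$, the omitted entries involve either lags beyond $J$ or revisions beyond $2J$. So $\|\hat{\mathcal B}-\mathcal B\|=\epsilon_T$ on that space. Write $\varphi=1/\lambda^I$. Lemma 3 and the rank condition give
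$$\operatorname{dist}(\phi,\mathbb R\varphi)\le C\|\mathcal B\phi\|. \tag{A.6}$$

The function $\varphi=f/\mu^I$ is analytic. Let $\varphi_J$ be its Fourier truncation, rescaled to equal one at frequency zero. Then $\sup|\varphi-\varphi_J|=\epsilon_T$. Put $\Delta=\hat\varphi^I-\varphi_J$. Since $\hat\varphi^I$ minimizes (7),
$$\|\hat{\mathcal B}\Delta\|\le2\|\hat{\mathcal B}\varphi_J\|=\epsilon_T .$$
Let $\alpha\varphi$ be the orthogonal projection of $\Delta$ on $\mathbb R\varphi$, so $|\alpha|\le C\|\Delta\|$. By (A.6),
$$\|\Delta-\alpha\varphi_J\|\le\epsilon_T(1+\|\Delta\|).$$
The supremum of a trigonometric polynomial of degree $J$ is at most $\sqrt{2J+1}$ times its $L^2$ norm, so a bound of the same form holds uniformly in $\omega$. At $\omega=0$, the polynomial $\Delta-\alpha\varphi_J$ equals $-\alpha$. Hence $\sup|\Delta|\le\epsilon_T(1+\|\Delta\|)$, which implies $\sup|\Delta|=\epsilon_T$.

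Thus $\hat\varphi^i$ and $\hat s^i$ have uniform errors $\epsilon_T$ for both series. Regularity bounds $|s^i|$ away from zero, so the denominators in (8) are bounded away from zero. The same rate follows for $\hat f$ and $\hat\mu^i$.

In (9), at most $2J+1$ terms are estimated and the rest decay geometrically. The estimated weights $\hat w$ on a fixed set of releases therefore differ from the optimal weights $w$ by $\epsilon_T$. The excess mean squared error is $(\hat w-w)'\Omega(\hat w-w)$, where $\Omega$ is the covariance matrix of those releases. ∎
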